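# Viscosity solutions of fully coupled integro-differential systems under weak uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a possibly degenerate Lévy-type operator with continuous coefficients and a well-posed martingale problem. We define viscosity solutions for semilinear systems in which every equation may depend on the gradients and jumps of all components. For continuous drivers of at most quadratic growth, these are exactly the continuous Markovian solutions of the associated backward SDE. For Lipschitz drivers and continuous data, they exist and are unique. No monotonicity, finite activity, ellipticity or Lipschitz regularity in $x$ is assumed. For diagonal systems the definition agrees with that of Hamadène and Morlais. We also prove that the usual scalar comparison principle holds if and only if the martingale problem is well posed.

## 1. Introduction

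We study $\mathbb R^m$-valued solutions of
$$\partial_tu+Lu+f\big(t,x,u,\,Du\,\sigma,\,u(t,x+\cdot)-u(t,x)\big)=0,\qquad u(T,\cdot)=g. \tag{1}$$
When $L$ generates a Lipschitz SDE, the associated backward SDE (BSDE) is uniquely solvable for every Lipschitz driver $f$ [TL]. Hamadène and Morlais [HM] set out to close the gap between this fact and the more restrictive viscosity theory. The best previous results known to me keep three restrictions.

**Dependence on the jumps.** Barles, Buckdahn and Pardoux [BBP] require $f^i$ to be nondecreasing in one positively weighted integral of the jumps of $u^i$. Monotonicity was removed in [HM] for finite Lévy measures and by Hamadène [H] for infinite ones. Hamadène, Shi and Wu [HSW] allow a Lipschitz nonlinearity inside the integral. Both [H] and [HSW] need data that are locally Lipschitz in $x$.

**Diagonal structure.** In these results $f^i$ sees only the gradient of $u^i$. This restriction is built into the definition of a viscosity solution [P] and is still standard [BFS, Remark 4.8]. Non-diagonal coupling has been treated through Sobolev solutions [BL] and, for special systems, by enlarging the state space [Be].

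**Regularity of $L$.** Comparison theorems based on doubling variables need quantitative continuity of the coefficients. Examples are a Lipschitz Lévy–Itô form [BI], Lipschitz continuity in a transport metric [GMS], or Hölder continuity together with regularity of the solutions [MS]. Comparison for general Lévy kernels is singled out as an important question in [GMS]. For general Markov generators, Barrasso and Russo [BR] use mild solutions instead. Comparison is known to imply uniqueness for the martingale problem [BS, CK], and [CK] gives a partial converse under a range condition.

This paper removes all three restrictions for (1). It also proves the full converse of the last implication for the parabolic problem. Fully nonlinear equations and obstacle problems are not treated.

Several ingredients have predecessors. The duality in Section 3 follows the convex-duality method of Fleming and Vermes [FV]. Testing the squared distance to smooth functions is in the spirit of Bénilan's integral solutions, Evans's use of Minty's device [E], and the viability theory of [BQR].

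## 2. Setting and results

### The operator

Let $Q=[0,T]\times\mathbb R^d$. Write $o=(t,x)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\delta\phi(o)(z)=\phi(t,x+z)-\phi(t,x)$. Let $b:Q\to\mathbb R^d$ and $\sigma:Q\to\mathbb R^{d\times k}$ be Borel, and let $\nu_o(dz)$ be a Borel kernel on $\mathbb R^d\setminus\{0\}$. Set
$$L\phi=b\cdot D\phi+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\phi)+\int\big(\delta\phi(z)-D\phi\cdot z\,1_{|z|\le1}\big)\nu_o(dz),\qquad \mathcal A=\partial_t+L.$$
Fix $q\in(0,\infty]$. We always assume:

**(L1)** $|b|+|\sigma|\le C\langle x\rangle$, and $\sup_o\int(|z|^21_{|z|\le1}+|z|^p1_{|z|>1})\,\nu_o(dz)<\infty$ for every $p\in(0,q)$.

**(L2)** $L\phi$ is continuous on $Q$ for every $\phi\in C_c^\infty(\mathbb R^d)$.

Let $\Pi_r$ be the class of functions bounded in norm by $C\langle x\rangle^p$ for some $p<r$. Let $C_r$ and $\mathcal T_r$ be its continuous and its $C^{1,2}$ elements. We use the same notation for scalar and vector functions. Thus $q=\infty$ corresponds to polynomial growth.

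Let $\mathcal P_o$ be the set of laws on càdlàg paths $(X_s)_{t\le s\le T}$ with $X_t=x$ under which $\phi(X_s)-\int_t^sL\phi(r,X_r)\,dr$ is a martingale for all $\phi\in C_c^\infty$. It is nonempty by Proposition 2 below. The main hypothesis is weak uniqueness:

**(W)** For each $o\in Q$, the set $\mathcal P_o$ has a single element $P_o$.

### The driver

Let $H_o$ be the Hilbert space $\mathbb R^k\times L^2(\nu_o)$. For $\mathbb R^m$-valued $\phi\in\mathcal T_{q/2}$, put $\nabla\phi(o)=(D\phi\,\sigma,\delta\phi)(o)\in H_o^m$. Then
$$\mathcal A|\phi|^2=2\phi\cdot\mathcal A\phi+|\nabla\phi|^2. \tag{2}$$
A *driver* is a family of maps $f(o,\cdot,\cdot):\mathbb R^m\times H_o^m\to\mathbb R^m$ with the following properties.

**(F1)** $F[\phi](o):=f(o,\phi(o),\nabla\phi(o))$ is continuous in $o$ for every $\phi\in\mathcal T_{q/2}$.

**(F2)** For each $R$ there are a constant $C_R$ and a modulus $\omega_R$ such that, for $|x|,|y|,|y'|\le R$,
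$$|f(o,y,\xi)|\le C_R(1+|\xi|^2)\quad\text{for all }\xi,$$
$$|f(o,y,\xi)-f(o,y',\xi')|\le\omega_R(|y-y'|+|\xi-\xi'|)\quad\text{for }|\xi|,|\xi'|\le R.$$

A driver is *Lipschitz* if $F[0]\in C_{q/2}$ and $|f(o,y,\xi)-f(o,y',\xi')|\le K(|y-y'|+|\xi-\xi'|)$ everywhere. We write $\mathcal R\phi=\mathcal A\phi+F[\phi]$, so the equation in (1) is $\mathcal Ru=0$.

### Solutions

For upper semicontinuous (usc) $w\in\Pi_q$ and $h:Q\to(-\infty,\infty]$, the inequality $-\mathcal Aw\le h$ has its usual viscosity meaning. That is, $-\mathcal A\psi(o)\le h(o)$ whenever $\psi\in\mathcal T_q$ and $w-\psi$ has a global maximum at a point $o$ with $t<T$.

Given $u\in C_{q/2}$ and $\phi\in\mathcal T_{q/2}$, put $n=u-\phi$ and
$$\Phi_\phi(o,\xi)=2n(o)\cdot\big(\mathcal A\phi(o)+f(o,u(o),\xi)\big)-|\xi-\nabla\phi(o)|^2,\qquad G_\phi(o)=\sup_{\xi\in H_o^m}\Phi_\phi(o,\xi).$$
Let $G_\phi^*$ be the usc envelope of $G_\phi$. By (2), a classical solution satisfies $-\mathcal A|u-\phi|^2=\Phi_\phi(\cdot,\nabla u)\le G_\phi$. This suggests the following definition.

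**Definition 1.** A function $u\in C_{q/2}$ is a *viscosity solution* if $-\mathcal A|u-\phi|^2\le G_\phi^*$ for every $\mathbb R^m$-valued $\phi\in\mathcal T_{q/2}$.

Geometrically, the graph of $u$ is touched by smooth tubes $\{|y-\phi|^2\le\psi\}$ that contain it. When $m=1$, a tube is a pair of barriers.

Call $f$ *diagonal* if each $f^i$ depends on $\xi$ only through its $i$-th row.

**Definition 2.** For diagonal $f$, a function $u\in C_{q/2}$ is a *componentwise solution* if the following holds. Whenever $\varphi\in\mathcal T_{q/2}$ and $u^i-\varphi$ has a global maximum (resp. minimum) at $o$ with $t<T$, we have $\delta u^i(o)\in L^2(\nu_o)$ and
$$\mathcal A\varphi(o)+f^i\big(o,u(o),(D\varphi\,\sigma,\delta u^i)(o)\big)\ge0\qquad(\text{resp. }\le0).$$

This is the definition of [HM]. The requirement $\delta u^i(o)\in L^2(\nu_o)$ is automatic when $\nu_o$ is finite or $u$ is locally Lipschitz in $x$.

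Under (W), let $X^c$ be the continuous martingale part of $X$ and $\tilde\mu$ its compensated jump measure. We say that $u\in C_{q/2}$ *solves the BSDE* if, under each $P_o$, there is a predictable $\mathbb R^{m\times d}$-valued process $Z$ such that $Y_s=u(s,X_s)$ and $\xi_s=(Z_s\sigma(s,X_s),\delta u(s,X_s))$ satisfy $\int_t^T|\xi_s|^2ds<\infty$ a.s. and
$$dY_s=-f(s,X_s,Y_s,\xi_s)\,ds+Z_s\,dX_s^c+\int\delta u(s,X_{s-})(z)\,\tilde\mu(ds,dz). \tag{3}$$

### Results

**Theorem A.** Assume (W). For every driver, a function $u\in C_{q/2}$ is a viscosity solution if and only if it solves the BSDE.

**Theorem B.** Assume (W). For every Lipschitz driver and every $g\in C_{q/2}$, there is exactly one viscosity solution with $u(T,\cdot)=g$. It solves (3) with $E_o\int_t^T|\xi_s|^2ds<\infty$.

**Theorem C.** Assume (W). For diagonal drivers, Definitions 1 and 2 are equivalent.

The next theorem uses only the standard scalar notion. For $m=1$, a usc function $v\in\Pi_{q/2}$ is a *subsolution* if $\mathcal R\varphi(o)\ge0$ whenever $\varphi\in\mathcal T_{q/2}$, $\varphi\ge v$, $\varphi(o)=v(o)$ and $t<T$. Supersolutions are defined symmetrically.

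**Theorem D.** The following are equivalent.

1. Hypothesis (W) holds.
2. For every scalar Lipschitz driver and every $g\in C_{q/2}$, each subsolution $v$ and supersolution $v'$ with $v(T,\cdot)\le g\le v'(T,\cdot)$ satisfy $v\le v'$.
3. Statement 2 holds for bounded $v,v'$, for $g=0$, and for drivers $f=h(t,x)$ with $h\in C_c(Q)$.

Theorem A also gives uniqueness for fully coupled quadratic systems.

**Corollary E.** Assume (W), and let $b$, $\sigma$ and $F[0]$ be bounded. Suppose that for each $R$, all $o$, and all $|y|,|y'|\le R$, the driver satisfies
$$|f(o,y,\xi)-f(o,y',\xi')|\le K_R\big(\Lambda^2|y-y'|+\Lambda|\xi-\xi'|\big),\qquad\Lambda=1+|\xi|+|\xi'|.$$
Then (1) has at most one bounded, uniformly continuous viscosity solution.

**Examples.** In the setting of [BBP, HM, H, HSW], the measure $\nu_o$ is the image of a fixed Lévy measure $\lambda$ under a bounded jump map $\beta(o,\cdot)$. There (L1), (L2) and (W) hold with $q=\infty$. A jointly continuous, Lipschitz driver on $L^2(\lambda)$ with polynomial growth in $x$ gives a Lipschitz driver in our sense, by composing the jump argument with $\beta(o,\cdot)$. Equation (3) is then the usual BSDE. Thus Theorems B and C contain the existence and uniqueness theorems of [HM, H, HSW] for equations without obstacle.

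Subject to (L1), the results also cover the following operators.

- Those with $b$ and $\sigma\sigma^\top$ bounded and continuous, $\sigma\sigma^\top$ invertible, and $o\mapsto\int_B(1\wedge|z|^2)\nu_o(dz)$ continuous for all Borel $B$. Here (W) is Stroock's theorem [JS, III.2.34].
- Stable-like operators on $\mathbb R$ whose order $\alpha(x)$ is Dini continuous and bounded away from $0$ and $2$ [Ba].

## 3. The linear theory

We use the usual augmentation of the canonical filtration. Inside time integrals, functions on $Q$ are evaluated along $X$. We rely on four published results.

**(P1)** Under $P\in\mathcal P_o$, the process $X$ is a quasi-left-continuous semimartingale with differential characteristics $(b,\sigma\sigma^\top,\nu)$ [JS, II.2.42].

**(P2)** If, for each $o$, all elements of $\mathcal P_o$ have the same one-dimensional marginals, then (W) holds. Under (W), $(P_o)$ is a measurable Markov family [EK, §4.4]. In particular, (W) then holds for every shorter horizon, since solutions can be continued.

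**(P3)** Under (W), every continuous local $P_o$-martingale starting at $0$ is a stochastic integral with respect to $X^c$ [JS, III.4.29].

**(P4)** *Superposition principle* [RXZ]. Under (L1), let $(\mu_s)_{t\le s\le T}$ be probability measures satisfying
$$\mu_s(\varphi)=\varphi(x)+\int_t^s\mu_r\big(L\varphi(r,\cdot)\big)\,dr\qquad(\varphi\in C_c^2,\ t\le s\le T). \tag{4}$$
Then some $P\in\mathcal P_o$ has marginals $\mu_s$. The hypotheses of [RXZ], linear growth and a logarithmic moment of the large jumps, follow from (L1).

Let $\mathcal D$ be the space of sums of a $C^1$ function of $t$ and a compactly supported $C^{1,2}$ function on $Q$. For $\phi\in\mathcal D$, both $\mathcal A\phi$ and $|\nabla\phi|$ are bounded. We write $\chi_R=\chi(\cdot/R)$, where $\chi$ is a smooth $[0,1]$-valued cutoff equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$.

For $|x|\le R$ and $0<p<q$, (L1) gives
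$$|L\varphi(o)|\le C_{R,p}\Big(\|\varphi\|_{C^2(\{|x|\le R+1\})}+\sup\langle\cdot\rangle^{-p}|\varphi|\Big).$$
By approximation and (L2), $\mathcal A\psi$ is therefore continuous for all $\psi\in\mathcal T_q$. By (2), $|\nabla\phi|$ is continuous for all $\phi\in\mathcal T_{q/2}$.

For $0<p<q$ and large $c_p$, the function $V_p=e^{c_p(T-t)}\langle x\rangle^p$ satisfies $-\mathcal AV_p\ge V_p\ge1$. Hence $V_p(s,X_s)$ is a supermartingale. The maximal inequality, applied with a slightly larger exponent, gives
$$E^P\sup_s\langle X_s\rangle^p\le C_p\langle x\rangle^p\qquad(0<p<q,\ P\in\mathcal P_o). \tag{5}$$

For scalar $g,h\in C_q$, let
$$\mathcal S(g,h)=\{\psi\in\mathcal T_q:\ \psi(T,\cdot)\ge g,\ -\mathcal A\psi\ge h\}.$$
This set contains a multiple of some $V_p$. Itô's formula and (5) give, for $\psi\in\mathcal S(g,h)$ and every stopping time $\tau\le T$,
$$\psi(\tau,X_\tau)\ge E^P\Big[g(X_T)+\int_\tau^Th\,ds\ \Big|\ \mathcal F_\tau\Big]. \tag{6}$$

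**Lemma 1.** If $-\mathcal Aw\le h$, $w(T,\cdot)\le g$ and $\psi\in\mathcal S(g,h)$, then $w\le\psi$. For continuous $w$, it suffices to know the viscosity inequality at times $t>0$.

*Proof.* Choose $p<q$ larger than the growth exponents of $w$ and $\psi$. Suppose $M=\sup(w-\psi-\varepsilon V_p)>0$. This supremum is attained at a point with $t<T$. There $h\ge-\mathcal A(\psi+\varepsilon V_p)\ge h+\varepsilon$, a contradiction. Let $\varepsilon\to0$.

For the last assertion, add $Me^{-jt}$ to the test function. This excludes a positive maximum at $t=0$. Let $j\to\infty$ and use continuity. ∎

**Proposition 2.** Without assuming (W), the set $\mathcal P_o$ is nonempty, and for $g,h\in C_q$,
$$\inf_{\psi\in\mathcal S(g,h)}\psi(o)=\max_{P\in\mathcal P_o}E^P\Big[g(X_T)+\int_t^Th\,ds\Big]=:U(g,h)(o).$$

*Proof.* Call the left side $\pi(g,h)$. By (6), it suffices to find $P\in\mathcal P_o$ whose payoff equals $\pi(g,h)$.

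Lemma 1 with $w=0$ gives $\pi(0,0)=0$. Adding supersolutions then shows that $\pi$ is finite and sublinear on $C_q(\mathbb R^d)\times C_q(Q)$. By the Hahn–Banach theorem, there is a linear functional $\ell\le\pi$ with $\ell(g,h)=\pi(g,h)$. It is positive, because $\pi\le0$ on nonpositive pairs.

On compactly supported functions, $\ell$ is given by Radon measures $\mu_T$ on $\mathbb R^d$ and $\mu$ on $Q$. For any $h'\in C_q$ there is $p<q$ such that $|(1-\chi_R)h'|\le\varepsilon_R\langle x\rangle^p$ with $\varepsilon_R\to0$. The same holds for $g'\in C_q$. Positivity therefore gives
$$\ell(g',h')=\int g'\,d\mu_T+\int h'\,d\mu\qquad\text{for all }g',h'\in C_q.$$

For $\phi\in\mathcal D$ we have $\ell(\phi(T,\cdot),-\mathcal A\phi)\le\phi(o)$. Applying this also to $-\phi$ yields
$$\int\phi(T,\cdot)\,d\mu_T-\int\mathcal A\phi\,d\mu=\phi(o).$$
Taking $\phi=\theta(s)$ shows that $\mu_T$ is a probability measure and that $\mu=1_{[t,T]}(s)\,ds\,\mu_s$ with probability measures $\mu_s$. Taking $\phi=\theta(s)\varphi$ gives (4) for $s=T$ and for almost every $s$. By separability, the exceptional set can be chosen independent of $\varphi$.

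Redefine $\mu_s$ on that set by vague limits, so that (4) holds for all $s$. Since $L\chi_R\to0$ boundedly and pointwise, every $\mu_s$ has mass one. Now (P4) gives $P\in\mathcal P_o$ with these marginals, and its payoff is $\ell(g,h)=\pi(g,h)$. ∎

**Corollary 3.** Under (W), $U(g,h)$ is continuous. If $-\mathcal Aw\le h$ and $w(T,\cdot)\le g$, then $w\le U(g,h)$.

*Proof.* Both $U(g,h)$ and $-U(g,h)=U(-g,-h)$ are infima of continuous functions. The second claim follows from Lemma 1. ∎

**Lemma 4.** Assume (W). Let $w:Q\to[0,1]$ be continuous, let $h$ be usc and locally bounded, and suppose $-\mathcal Aw\le h$. Then $w(s,X_s)+\int_t^sh\,dr$ is a local $P_o$-submartingale.

*Proof.* First let $h$ be bounded and continuous. The viscosity inequality passes to each shorter horizon $s$, by cutting test functions off in time. Corollary 3 with horizon $s$ and $g=w(s,\cdot)$, together with the Markov property, shows that the process is a submartingale.

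In general we show that it is a submartingale when stopped at $\tau_R=\inf\{s:|X_s|\ge R\}\wedge T$. Since $h$ is a decreasing limit of continuous functions, we may assume it is continuous.

For $j\ge2R$, put $w_j=\max(w,2-3\chi_j)$. The first entry is strictly larger when $|x|\le j$, and the second is strictly larger when $|x|\ge2j$. A function touching $w_j$ from above touches the larger entry from above. Hence, for a large constant $M_j$,
$$-\mathcal Aw_j\le\chi_Rh+(1-\chi_R)M_j.$$
The right side is bounded and continuous. Apply the first step to $w_j/2$, stop at $\tau_R$, and let $j\to\infty$. ∎

## 4. Proof of Theorem A

Fix $u\in C_{q/2}$, and recall that $n=u-\phi$.

**Lemma 5.** Given $R,\eta>0$, there is $\varepsilon>0$, independent of $\phi$, such that
$$G_\phi^*\le2n\cdot\mathcal R\phi+\eta|n|\qquad\text{on }\{|x|<R,\ |\nabla\phi|<R,\ |n|<\varepsilon\}.$$

*Proof.* By (F2) there is $C$ such that, for $|x|\le R$, $|\xi'|\le R$ and all $\xi$,
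$$|f(o,u(o),\xi)-f(o,u(o),\xi')|\le\eta/4+C|\xi-\xi'|^2.$$
Choose $\varepsilon$ so that $2C\varepsilon\le1$ and $|f(o,u,\nabla\phi)-F[\phi]|\le\eta/4$ on the stated set. The inequality then holds for $G_\phi$. The set is open and the right side is continuous, so it also holds for $G_\phi^*$. ∎

By (F2), choose a smooth $\vartheta:\mathbb R^d\to(0,\frac12]$ with $8\vartheta(x)|f(o,u(o),\xi)|\le1+|\xi|^2$ for all $o$ and $\xi$. If $|u-\phi|\le2\vartheta$, then
$$\Phi_\phi(\cdot,\nabla\phi)\le G_\phi\le2n\cdot\mathcal A\phi+\tfrac12+|\nabla\phi|^2.$$
Thus $G_\phi^*$ is locally bounded for such $\phi$.

Let $\mathcal N=\{\phi\in C^{1,2}:|u-\phi|\le\vartheta\}$. Let $\mathcal N_0\subset\mathcal N$ be countable and dense for locally uniform convergence of $(\phi,D\phi)$.

**Lemma 6.** For every $o$ and every matrix $Z\in\mathbb R^{m\times d}$, there are $\phi_j\in\mathcal N_0$ with $\phi_j(o)\to u(o)$. If $\delta u(o)\in L^2(\nu_o)$, they can be chosen so that also $\nabla\phi_j(o)\to(Z\sigma(o),\delta u(o))$.

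*Proof.* By dominated convergence, it suffices to find such functions in $\mathcal N$. Choose a smooth $u_r$ with $|u_r-u|\le\min(\vartheta,r^2)$. For $o'=(s,x')$, put
$$\phi(o')=\chi_r(o'-o)\big(u(o)+Z(x'-x)\big)+\big(1-\chi_r(o'-o)\big)u_r(o').$$
For small $r$, we have $\phi\in\mathcal N$, $\phi(o)=u(o)$ and $D\phi(o)=Z$. If $\delta u(o)\in L^2(\nu_o)$, then in that space
$$\|\delta\phi-\delta u\|\le\|(Zz-\delta u)1_{|z|\le2r}\|+r^2\nu_o(|z|>r)^{1/2}.$$
This tends to $0$, because $\nu_o(|z|>r)\le Cr^{-2}$. ∎

Lemma 6 also shows that the drift in (3) is measurable. It is the limit of $F[\phi](s,X_s)$, where $\phi$ is the first element of $\mathcal N_0$ for which $(\phi,\nabla\phi)(s,X_s)$ is within $1/j$ of $(Y_s,\xi_s)$.

### From the BSDE to the viscosity inequality

If $u$ solves the BSDE, Itô's formula shows that
$$|n(s,X_s)|^2+\int_t^s\Phi_\phi(r,X_r,\xi_r)\,dr\quad\text{is a local martingale.} \tag{7}$$
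Suppose that $\psi\ge|n|^2$, with equality at a point $o$ with $t<T$, and that $-\mathcal A\psi(o)>G_\phi^*(o)$. Then $\mathcal A\psi+G_\phi<0$ in a neighbourhood of $o$. Under $P_o$, consider
$$(\psi-|n|^2)(s,X_s)-\int_t^s\big(\mathcal A\psi+\Phi_\phi(\cdot,\xi_r)\big)\,dr,$$
stopped on leaving that neighbourhood. This is a nonnegative local martingale starting at $0$, so it vanishes identically. But it is strictly positive for $s>t$, a contradiction.

### From the viscosity inequality to the BSDE

Let $u$ be a viscosity solution. Fix $P_o$ and put $Y_s=u(s,X_s)$. We use the countable family of test functions
$$\phi=\phi_0-\vartheta c,\qquad\phi_0\in\mathcal N_0,\quad c\in\mathbb Q^m,\quad|c|\le1. \tag{8}$$
By Lemma 4, $|n(s,X_s)|^2+\int_t^sG_\phi^*\,dr$ is a local submartingale for each of them.

*Step 1: the martingale part.* The identity
$$|u-\phi_0+\vartheta c|^2-|u-\phi_0|^2=2\vartheta\,c\cdot(u-\phi_0)+\vartheta^2|c|^2$$
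shows that $Y$ is a semimartingale. By (5), $E\sup|Y|^2<\infty$. Hence $Y=Y_t+A+M$, where $A$ is predictable of finite variation and $M$ is a locally square-integrable martingale.

Since $Y$ is quasi-left-continuous, $A$ is continuous, and so $\Delta M_s=\delta u(s,X_{s-})(\Delta X_s)$. Together with (P3), this shows that $M$ is the sum of the two stochastic integrals in (3), for some $Z$, and that $\int_t^T|\xi_s|^2ds<\infty$.

*Step 2: a pathwise inequality.* The predictable part of a local submartingale is nondecreasing. Computing it by Itô's formula gives
$$2n\cdot dA_s+\big(G_\phi^*-2n\cdot\mathcal A\phi+|\xi_s-\nabla\phi|^2\big)\,ds\ge0. \tag{9}$$
Almost surely, this holds for all $\phi$ in (8) simultaneously. Fix such a path, and write $dA=a_s\,ds+a'_s\,\varsigma(ds)$, where $\varsigma$ is a positive singular measure.

The singular part of (9) says that $n\cdot a'_s\ge0$ for $\varsigma$-almost every $s$. By Lemma 6, $c\cdot a'_s\ge0$ for all $c$ in (8). Hence $a'=0$.

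*Step 3: the drift.* Fix $s$ at which $|\xi_s|<\infty$ and the density in (9) is nonnegative for all $\phi$ in (8). Almost every $s$ qualifies. Put $o'=(s,X_s)$, fix $\eta>0$, and choose $R>|X_s|+|\xi_s|+|\nabla\vartheta(o')|$.

By Lemma 6, take $\phi_j\in\mathcal N_0$ with $(\phi_j,\nabla\phi_j)(o')\to(Y_s,\xi_s)$. For small $c$ and large $j$, Lemma 5 applies to $\phi=\phi_j-\vartheta c$ at $o'$. With (9) it gives
$$0\le2n\cdot(a_s+F[\phi])+\eta|n|+|\xi_s-\nabla\phi|^2.$$
Letting $j\to\infty$,
$$0\le2\vartheta\,c\cdot\big(a_s+f(o',Y_s-\vartheta c,\ \xi_s-c\otimes\nabla\vartheta)\big)+\eta\vartheta|c|+|c|^2|\nabla\vartheta|^2.$$
Divide by $\vartheta|c|$ and let $c\to0$ along each rational direction. We get $2|a_s+f(o',Y_s,\xi_s)|\le\eta$. Since $\eta$ is arbitrary, (3) follows. ∎

## 5. Proof of Theorem B

We construct smooth approximate solutions at a given starting point. For $g',h'\in C_{q/2}$, define the seminorm
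$$\mathcal E_o(g',h')=\Big(E_o\Big[|g'(X_T)|^2+\Big(\int_t^T|h'|\,ds\Big)^2\Big]\Big)^{1/2}.$$
By the Markov property,
$$\mathcal E_o(g',h')^2=U\big(|g'|^2,\ 2|h'|\,U(0,|h'|)\big)(o). \tag{10}$$
By (5) and Corollary 3, this is continuous in $o$.

**Lemma 7.** For $g,h\in C_{q/2}$, we have $\inf_{\phi\in\mathcal D}\mathcal E_o(\phi(T,\cdot)-g,\ \mathcal A\phi+h)=0$.

*Proof.* Working componentwise and truncating, we may assume that $g,h$ are scalar and bounded by $M$. Then $\bar\psi=M(1+T-t)$ belongs to $\mathcal S(g,h)$, and $|U(g,h)|\le\bar\psi$.

By Proposition 2, choose $\psi\in\mathcal S(g,h)$ with $\psi(o)<U(g,h)(o)+\varepsilon$. It is bounded below. After adding a small multiple of some $V_p$, we may assume that $\psi\to\infty$ as $|x|\to\infty$, uniformly in time.

Let $\theta$ be smooth, concave and nondecreasing, with $\theta(r)=r$ for $r\le0$ and $\theta$ constant on $[1,\infty)$. Put $\phi=\bar\psi+\theta(\psi-\bar\psi)$. Then $\phi\in\mathcal D$, and
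$$\min(\psi,\bar\psi)\le\phi\le\min(\psi,\bar\psi+1),\qquad\mathcal A\phi\le(1-\theta')\mathcal A\bar\psi+\theta'\mathcal A\psi\le-h.$$
The bound on $\mathcal A\phi$ uses concavity, with $\theta'$ evaluated at $\psi-\bar\psi$.

Thus $g'=\phi(T,\cdot)-g$ and $h'=-\mathcal A\phi-h$ are nonnegative. The function $U(g',h')=\phi-U(g,h)$ is at most $M'=2M(1+T)+1$ everywhere and at most $\varepsilon$ at $o$. By (10), $\mathcal E_o(g',h')^2\le2M'\varepsilon$. ∎

Let $\gamma=1+16K^2$. For $v\in\mathcal D^m$, set
$$[v]^2=E_o\int_t^Te^{\gamma s}(|v|^2+|\nabla v|^2)\,ds,\qquad S(v)^2=E_o\sup_s|v(s,X_s)|^2.$$

**Lemma 8.** Let $v,v'\in\mathcal D^m$ and $0\le r\in C_{q/2}$ satisfy $|\mathcal Av|\le K(|v'|+|\nabla v'|)+r$. Put $\varepsilon=\mathcal E_o(v(T,\cdot),r)$. Then, with $C=C(K,T)$,
$$S(v)\le C([v']+\varepsilon),\qquad[v]\le\tfrac12[v']+C\varepsilon.$$

*Proof.* The first bound is Doob's inequality, applied to
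$$|v(s,X_s)|\le E_o\Big[|v(T,X_T)|+\int_t^T|\mathcal Av|\ \Big|\ \mathcal F_s\Big].$$
For the second, apply Dynkin's formula to $e^{\gamma s}|v|^2$. Use (2) and
$$2K|v|(|v'|+|\nabla v'|)\le16K^2|v|^2+\tfrac18(|v'|^2+|\nabla v'|^2).$$
This gives $[v]^2\le\frac18[v']^2+e^{\gamma T}(\varepsilon^2+2S(v)\varepsilon)\le\frac14[v']^2+C\varepsilon^2$. ∎

For $\phi\in\mathcal D^m$, define its defect by $N_o(\phi)=\mathcal E_o(\phi(T,\cdot)-g,\mathcal R\phi)$. Lemma 8 with $v=v'=\phi-\phi'$ gives
$$[\phi-\phi']+S(\phi-\phi')\le C\big(N_o(\phi)+N_o(\phi')\big). \tag{11}$$

**Approximate solutions.** Fix $o$ and let $\phi_0=0$. By Lemma 7, choose $\phi_{j+1}\in\mathcal D^m$ with
$$\mathcal E_o\big(\phi_{j+1}(T,\cdot)-g,\ \mathcal A\phi_{j+1}+F[\phi_j]\big)\le2^{-j}.$$
Lemma 8 gives $[\phi_{j+1}-\phi_j]\le\frac12[\phi_j-\phi_{j-1}]+C2^{-j}$, so these differences tend to $0$. Therefore
$$N_o(\phi_{j+1})\le2^{-j}+C[\phi_{j+1}-\phi_j]\longrightarrow0.$$

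**Construction of $u$.** By (11), the limit $u(o)=\lim_j\phi_j(o)$ exists, and
$$|u(o)-\phi(o)|\le CN_o(\phi)\qquad\text{for all }o\in Q,\ \phi\in\mathcal D^m. \tag{12}$$
Since $N_o(\phi)$ is continuous in $o$, we get
$$\limsup_{o'\to o}|u(o')-u(o)|\le2C\inf_\phi N_o(\phi)=0.$$
Taking $\phi=0$ in (12) and using (5) shows that $u\in C_{q/2}$. Also $u(T,\cdot)=g$, because $N_{(T,x)}(\phi)=|\phi(T,x)-g(x)|$.

**The BSDE.** Fix $o$ and its sequence $\phi_j$. By (11), $\phi_j(s,X_s)$ converges to a càdlàg process $Y$, in the $L^2$ norm of the supremum over $s$. By (12) and the Markov property,
$$E_o|(u-\phi_j)(s,X_s)|^2\le C\,E_o\big[N_{(s,X_s)}(\phi_j)^2\big]\le CN_o(\phi_j)^2.$$
So $Y_s=u(s,X_s)$.

Again by (11), $D\phi_j\,\sigma$ converges in $L^2(ds\otimes P_o)$ to $Z\sigma$ for some predictable $Z$. For the jumps, Fatou's lemma along an a.s. uniformly convergent subsequence gives
$$E_o\int_t^T\|\delta\phi_j-\delta u\|_{L^2(\nu)}^2\,ds=E_o\sum_s\big|\Delta\big(\phi_j(\cdot,X)-Y\big)_s\big|^2\le\limsup_{l\to\infty}[\phi_j-\phi_l]^2.$$
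The right side tends to $0$ as $j\to\infty$. Thus $E_o\int_t^T|\nabla\phi_j-\xi_s|^2ds\to0$. We can now pass to the limit in
$$d\phi_j(s,X_s)=(\mathcal R\phi_j-F[\phi_j])\,ds+D\phi_j\,dX^c_s+\int\delta\phi_j(s,X_{s-})(z)\,\tilde\mu(ds,dz).$$
This gives (3). By Theorem A, $u$ is a viscosity solution.

**Uniqueness.** We isolate the estimate, since it is needed again for Theorem D. Put $\kappa=2K+K^2$.

**Lemma 9.** Let $\phi_j\in\mathcal D^m$ with $N_o(\phi_j)\to0$. Let $w_j\ge0$ be usc, with $\sqrt{w_j}\le C\langle x\rangle^p+|\phi_j|$ for fixed $C$ and $p<q/2$. Suppose that $w_j(T,\cdot)\le|\phi_j(T,\cdot)-g|^2$ and
$$-\mathcal Aw_j\le\kappa w_j+2\sqrt{w_j}\,|\mathcal R\phi_j|. \tag{13}$$
Then $w_j(o)\to0$.

*Proof.* Apply Corollary 3 to $e^{\kappa t}w_j$, with $h=2e^{\kappa T}(C\langle x\rangle^p+|\phi_j|)|\mathcal R\phi_j|$. By (5) and the Cauchy–Schwarz inequality,
$$w_j(o)\le e^{\kappa T}\Big(N_o(\phi_j)^2+2\big(C'\langle x\rangle^p+S(\phi_j)\big)N_o(\phi_j)\Big).$$
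The sequence $S(\phi_j)$ is bounded by (11). ∎

Let $v$ be any viscosity solution with terminal value $g$. With $n=v-\phi$, the Lipschitz bound gives
$$G_\phi\le2|n||\mathcal R\phi|+2K|n|^2+\sup_{r\ge0}(2K|n|r-r^2)=2|n||\mathcal R\phi|+\kappa|n|^2.$$
The right side is continuous, so it also bounds $G_\phi^*$. Lemma 9 applies to $w_j=|v-\phi_j|^2$ and yields $v(o)=\lim_j\phi_j(o)=u(o)$. ∎

## 6. Proof of Theorem D

The following reduction is used here and in Section 7. Suppose a test function $\psi\ge0$ satisfies $\psi(o)>0$. When estimating $\mathcal A\psi(o)$, we may assume $\psi>0$ everywhere. Indeed, add $\varepsilon\psi_0$, where $\psi_0\in\mathcal D$ vanishes at $o$ and is positive elsewhere, and let $\varepsilon\to0$ at the end. With this reduction, $\sqrt\psi\in\mathcal T_{q/2}$.

**1 implies 2.** Let $v$ be a subsolution and $\phi\in\mathcal D$. We show that $w=((v-\phi)^+)^2$ satisfies (13), with $\phi$ in place of $\phi_j$.

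Let $\psi\ge w$, with equality at a point $o$ with $t<T$. If $w(o)=0$, then $\psi$ has a global minimum at $o$, so $-\mathcal A\psi(o)\le0$. Otherwise assume $\psi>0$ and put $\rho=\sqrt\psi$. Then $\phi+\rho$ touches $v$ from above at $o$. By (2), at $o$,
$$\begin{aligned}0\le2\rho\,\mathcal R(\phi+\rho)&\le2\rho\,\mathcal R\phi+\mathcal A\psi-|\nabla\rho|^2+2K\rho(\rho+|\nabla\rho|)\\&\le2\rho|\mathcal R\phi|+\mathcal A\psi+\kappa\rho^2.\end{aligned}$$
This proves (13). Lemma 9 now gives $v\le u$, where $u$ is the solution from Theorem B. By symmetry, $u\le v'$.

**2 implies 3.** This is a special case.

**3 implies 1.** Let $h\in C_c(Q)$ and $v=U(0,h)$, as in Proposition 2. Then $v$ is bounded and usc, and $v(T,\cdot)=0$. By Lindelöf's theorem, $v$ is the infimum of countably many elements of $\mathcal S(0,h)$.

Let $P\in\mathcal P_o$ attain the maximum defining $v(o)$. By (6), for every stopping time $\tau\le T$,
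$$v(o)=E^P\int_t^Th\,ds\le E^P\Big[\int_t^\tau h\,ds+v(\tau,X_\tau)\Big].$$
Let $\varphi$ touch $v$ from above at $o$, and let $\tau$ be the exit time from a small neighbourhood of $o$. Dynkin's formula gives $E^P\int_t^\tau(\mathcal A\varphi+h)\,ds\ge0$. Hence $(\mathcal A\varphi+h)(o)\ge0$, and $v$ is a subsolution.

Likewise, $-U(0,-h)$ is a supersolution. Comparison gives
$$\max_{P\in\mathcal P_o}E^P\int_t^Th\,ds\le\min_{P\in\mathcal P_o}E^P\int_t^Th\,ds\qquad\text{for all }h\in C_c(Q).$$
Paths are right-continuous and $X_T=X_{T-}$ a.s. So all elements of $\mathcal P_o$ have the same one-dimensional marginals, and (P2) gives (W). ∎

## 7. Proof of Theorem C

Fix $u\in C_{q/2}$. Each map $(o,\xi)\mapsto f^i(o,u(o),\xi)$ is a scalar driver. Property (F2) is clear. To check (F1) for $\varphi$ at a point $o$, compare with $F^i[\phi]$, where $\phi(o)=u(o)$ and $\phi^i-\varphi$ is constant, and use (F2).

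The function $u$ solves the BSDE if and only if each $u^i$ solves the scalar BSDE with this driver. By Theorem A, we may therefore assume that $m=1$ and $f=f(o,\xi)$.

Both directions use one construction. Suppose $\varphi\in\mathcal T_{q/2}$ touches $u$ from above at $o$, and put $e=\varphi-u\ge0$. Choose smooth functions $e_j$ with
$$(e-2/j)^+\le e_j\le(e-1/j)^+.$$
They can be obtained by composing a uniform smooth approximation of $e$ with a smoothing of $r\mapsto(r-\frac3{2j})^+$. Each $e_j$ vanishes near $o$. Thus $\varphi_j=\varphi-e_j$ touches $u$ from above at $o$, and
$$0\le\varphi_j-u\le2/j,\qquad\mathcal A\varphi_j(o)=\mathcal A\varphi(o)-\int e_j\,d\nu_o,\qquad\nabla\varphi_j(o)=\nabla\varphi(o)-(0,e_j). \tag{14}$$
In integrals and in $H_o$, the functions $e$ and $e_j$ are evaluated at $(t,x+z)$.

We will see that either definition implies
$$\mathcal A\varphi(o)-\int e\,d\nu_o+f(o,\xi)\ge0,\qquad\xi=(D\varphi\,\sigma,\delta u)(o)\in H_o. \tag{15}$$

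**Definition 2 implies Definition 1.** Applying Definition 2 to $\varphi_j$ and using Fatou's lemma gives (15).

Now let $\psi\ge n^2$, where $n=u-\phi$, with equality at $o$. If $n(o)=0$, then $-\mathcal A\psi(o)\le0=G_\phi(o)$. By symmetry, it remains to treat $a=n(o)>0$.

Assume $\psi>0$, put $\rho=\sqrt\psi$, and apply (15) to $\varphi=\phi+\rho$. Here $e=\rho-n$ and $\xi-\nabla\phi=(D\rho\,\sigma,\delta n)$. The pointwise inequality
$$(\rho-a)^2+2a(\rho-n)-(n-a)^2=\rho^2-n^2\ge0$$
gives $|\nabla\rho|^2+2a\int e\,d\nu_o\ge|\xi-\nabla\phi|^2$ at $o$. Multiply (15) by $2a$ and use $2a\mathcal A\rho=\mathcal A\psi-|\nabla\rho|^2$. We obtain
$$0\le\mathcal A\psi(o)+\Phi_\phi(o,\xi)\le\mathcal A\psi(o)+G_\phi^*(o).$$

**Definition 1 implies Definition 2.** Let $\varphi$ touch $u$ from above at $o$, and put $\phi_j=\varphi_j-1/j$. By (14), $|u-\phi_j|\le1/j$ everywhere, while $(u-\phi_j)(o)=1/j$. Testing with a constant $\psi$ gives $G_{\phi_j}^*(o)\ge0$.

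Near $o$ we have $|f(\cdot,\xi)|\le C+2C|\nabla\phi_j|^2+2C|\xi-\nabla\phi_j|^2$. So for $j\ge4C$ and $n=u-\phi_j$,
$$G_{\phi_j}\le2n\,\mathcal A\phi_j+2|n|\big(C+2C|\nabla\phi_j|^2\big)\quad\text{near }o.$$
The right side is continuous, so it is nonnegative at $o$. By (14), for a constant $C'$ independent of $j$,
$$\int e_j\,d\nu_o\le C'+C'\int e_j^2\,d\nu_o.$$
Choose $r>0$ such that $C'e(t,x+z)\le\frac12$ for $|z|\le r$. Since $e_j\le e$,
$$\tfrac12\int e_j\,d\nu_o\le C'+C'\int_{|z|>r}e^2\,d\nu_o<\infty.$$
By Fatou's lemma, $e\in L^1(\nu_o)$, and hence also $e\in L^2(\nu_o)$. Thus $\delta u(o)=\delta\varphi(o)-e$ belongs to $L^2(\nu_o)$, and $e_j\to e$ in $L^1$ and $L^2$.

In particular, $\nabla\phi_j(o)$ is bounded. Lemma 5 and $G_{\phi_j}^*(o)\ge0$ give $\liminf_j\mathcal R\phi_j(o)\ge0$, which is (15). Since $e\ge0$, the inequality of Definition 2 follows. Minima are treated symmetrically. ∎

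**Remarks.**

1. In both definitions it is enough to test at $0<t<T$, as in [HM]. The scalar implication from Definition 2 to Definition 1 is pointwise, and the passage to the BSDE uses Lemma 1 only for continuous functions.
2. Suppose $m=1$ and the equation is monotone, meaning that $f(o,y,\xi-(0,e))\le f(o,y,\xi)+\int e\,d\nu_o$ for $0\le e\in L^1\cap L^2$. Then (15) shows that the solution from Theorem B is a subsolution and a supersolution in the standard sense of Theorem D.

## 8. Proof of Corollary E

By Theorem A, this reduces to a small-BMO argument of the kind used in [T, XZ]. Let $u,u'$ be two bounded, uniformly continuous solutions. Under a fixed $P_o$, let $(Y,\xi)$ and $(Y',\xi')$ be the corresponding solutions of (3).

Mollify $u$ to obtain $\phi$ with $|u-\phi|\le\varepsilon$ and with $\mathcal A\phi$ and $|\nabla\phi|$ bounded. We have $|f(o,u(o),\xi)|\le C(1+|\xi|^2)$ on all of $Q$. So for small $\varepsilon$, $\Phi_\phi(o,\xi)\le C_\phi-\frac14|\xi|^2$. By (7) and localization,
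$$E_o\Big[\int_s^{s'}|\xi_r|^2dr\ \Big|\ \mathcal F_s\Big]\le4\varepsilon^2+4C_\phi(s'-s).$$
The same applies to $u'$. Hence, for any $\eta>0$, there is $\tau>0$ such that $\Lambda=1+|\xi|+|\xi'|$ satisfies $E_o[\int_s^{s'}\Lambda^2dr\mid\mathcal F_s]\le\eta^2$ whenever $s'-s\le\tau$.

Suppose $Y_{T_1}=Y'_{T_1}$. With $s$ ranging over $[\max(t,T_1-\tau),T_1]$, put
$$J=\sup_s\Big\|E_o\Big[\int_s^{T_1}|f(r,X_r,Y_r,\xi_r)-f(r,X_r,Y'_r,\xi'_r)|\,dr\ \Big|\ \mathcal F_s\Big]\Big\|_\infty<\infty.$$
Then $|Y-Y'|\le J$ on that interval. Itô's formula for $|Y-Y'|^2$ gives $E_o[\int_s^{T_1}|\xi-\xi'|^2dr\mid\mathcal F_s]\le2J^2$. The hypothesis on $f$, with $R$ a bound for $|u|$ and $|u'|$, now yields
$$J\le K_R(\eta^2+\sqrt2\,\eta)J.$$
For small $\eta$ this forces $J=0$. Iterating backwards from $T_1=T$ gives $u(o)=u'(o)$. ∎

## References

[Ba] R. F. Bass, Uniqueness in law for pure jump Markov processes, *Probab. Theory Related Fields* 79 (1988).

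[BBP] G. Barles, R. Buckdahn, E. Pardoux, Backward stochastic differential equations and integral-partial differential equations, *Stochastics Stochastics Rep.* 60 (1997).

[Be] Ya. I. Belopolskaya, Probabilistic counterparts of nonlinear parabolic PDE systems, arXiv:1606.02525.

[BFS] D. Becherer, P. Friz, Y. Sun, A pathwise approach to semilinear SPDEs with Lévy drivers, arXiv:2609.35176.

[BI] G. Barles, C. Imbert, Second-order elliptic integro-differential equations: viscosity solutions' theory revisited, *Ann. Inst. H. Poincaré C* 25 (2008).

[BL] G. Barles, E. Lesigne, SDE, BSDE and PDE, in *Backward Stochastic Differential Equations*, Pitman Res. Notes Math. 364 (1997).

[BQR] R. Buckdahn, M. Quincampoix, A. Răşcanu, Viability property for a backward stochastic differential equation and applications to partial differential equations, *Probab. Theory Related Fields* 116 (2000).

[BR] A. Barrasso, F. Russo, Martingale driven BSDEs, PDEs and other related deterministic problems, arXiv:1707.07879.

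[BS] E. Bayraktar, M. Sîrbu, Stochastic Perron's method and verification without smoothness using viscosity comparison: the linear case, arXiv:1103.0538.

[CK] C. Costantini, T. G. Kurtz, Viscosity methods giving uniqueness for martingale problems, *Electron. J. Probab.* 20 (2015), no. 67.

[E] L. C. Evans, On solving certain nonlinear partial differential equations by accretive operator methods, *Israel J. Math.* 36 (1980).

[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[FV] W. H. Fleming, D. Vermes, Convex duality approach to the optimal control of diffusions, *SIAM J. Control Optim.* 27 (1989).

[GMS] N. Guillen, C. Mou, A. Święch, Coupling Lévy measures and comparison principles for viscosity solutions, arXiv:1805.06955.

[H] S. Hamadène, Viscosity solutions of second order integral-partial differential equations without monotonicity condition: a new result, arXiv:1508.04669.

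[HM] S. Hamadène, M.-A. Morlais, Viscosity solutions for second order integro-differential equations without monotonicity condition: the probabilistic approach, arXiv:1411.2266.

[HSW] S. Hamadène, H. Shi, Z. Wu, Viscosity solutions of systems of second-order integral-partial differential equations with nonlinear jump terms without monotonicity conditions under infinite Lévy measures, arXiv:2611.40764.

[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[MS] C. Mou, A. Święch, Uniqueness of viscosity solutions for a class of integro-differential equations, *NoDEA* 22 (2015).

[P] E. Pardoux, Backward stochastic differential equations and viscosity solutions of systems of semilinear parabolic and elliptic PDEs of second order, in *Stochastic Analysis and Related Topics VI*, Birkhäuser, 1998.

[RXZ] M. Röckner, L. Xie, X. Zhang, Superposition principle for non-local Fokker–Planck–Kolmogorov operators, *Probab. Theory Related Fields* 178 (2020).

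[T] R. Tevzadze, Solvability of backward stochastic differential equations with quadratic growth, *Stochastic Process. Appl.* 118 (2008).

[TL] S. Tang, X. Li, Necessary conditions for optimal control of stochastic systems with random jumps, *SIAM J. Control Optim.* 32 (1994).

[XZ] H. Xing, G. Žitković, A class of globally solvable Markovian quadratic BSDE systems and applications, *Ann. Probab.* 46 (2018).
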